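\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nS}{\nabla^\Sigma}

\begin{document}

\title[Michael--Simon inequalities and Ricci curvature]{Michael--Simon inequalities under nonnegative Ricci curvature: sharpness in dimension four and counterexamples in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the sharp Michael--Simon-type inequalities for hypersurfaces remain valid when the ambient manifold has only nonnegative Ricci curvature and asymptotic volume ratio $\theta>0$. The answer depends on the dimension. In every such four-manifold we prove the $L^2$-Michael--Simon inequality with the optimal Sobolev constant and the optimal coefficient of the mean curvature. It implies a stronger form of the Willmore inequality of Agostiniani, Fogagnolo and Mazzieri, with rigidity, and a sharp Gagliardo--Nirenberg inequality for surfaces in three-manifolds. In all higher dimensions the same method yields at least $3/4$ of the expected constant. In high dimensions, however, the expected constant is false: we construct metrics of positive Ricci curvature on $\R^{n+1}$ with a totally geodesic hypersurface that violates the expected isoperimetric, Sobolev and logarithmic-Sobolev inequalities. In particular, sectional curvature cannot be replaced by Ricci curvature in Brendle's isoperimetric inequality for hypersurfaces.
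\end{abstract}

\maketitle

\section{Introduction}

The Sobolev inequality of Michael and Simon \cite{MS} and Allard \cite{Allard} holds on every Euclidean submanifold, and involves its geometry only through the mean curvature $H$. Several sharp versions are now known. Brendle \cite{Brendle-1} found the optimal isoperimetric constant in codimension at most two, and Han and Xu \cite{HX} reached codimension four. The sharp logarithmic-Sobolev inequality is due to Brendle \cite{Brendle-log} in the compact case. Balogh and Krist\'aly \cite{BK}, whose work is our starting point, proved it on all complete submanifolds, characterized equality, and asked for sharp Gagliardo--Nirenberg--Sobolev inequalities. Recently, Case and Mengesha \cite{CM} obtained the sharp $L^2$-Sobolev inequality on arbitrary submanifolds, and Xu and Zhu \cite{XZ} the sharp $L^p$-Sobolev inequality, $2\le p<n$, on minimal ones.

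Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold of dimension $n+1$ with $\Ric\ge0$. Its \emph{asymptotic volume ratio} is
$$\theta=\lim_{r\to\infty}\frac{|B_r(o)|}{\omega_{n+1}r^{n+1}}\in[0,1],$$
where $\omega_k$ is the volume of the unit ball of $\R^k$. The sharp isoperimetric, Sobolev and logarithmic-Sobolev constants of $M$ itself are the Euclidean ones multiplied by a power of $\theta$, see Brendle \cite{Brendle-2}, Balogh and Krist\'aly \cite{BK-Ricci}, and Balogh, Krist\'aly and Tripaldi \cite{BKT}.

For submanifolds of $M$, the known sharp inequalities require more than a Ricci bound. If $M$ has nonnegative \emph{sectional} curvature, Brendle \cite{Brendle-2} proved that every compact hypersurface $D\subset M$ satisfies
\begin{equation}\label{iso}
|\partial D|+\int_D|H|\ge n\,\omega_n^{\frac1n}\,\theta^{\frac1n}|D|^{\frac{n-1}n}.
\end{equation}
Here $H$ is the trace of the second fundamental form. By symmetrization, on a minimal hypersurface $\Sigma$ it follows for every $f\in C_0^\infty(\Sigma)$ that
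\begin{equation}\label{sob}
\int_\Sigma|\nS f|^2\ge S_n\,\theta^{\frac2n}\Big(\int_\Sigma|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n},\qquad S_n=\frac{n(n-2)}4\sigma_n^{\frac2n},
\end{equation}
where $n\ge3$ and $\sigma_n=|\mathbb S^n|$, and that
\begin{equation}\label{lsi}
\int_\Sigma f^2\log f^2\le\frac n2\log\Big(\frac{2}{\pi en}\,\theta^{-\frac2n}\int_\Sigma|\nS f|^2\Big)\quad\text{if}\ \int_\Sigma f^2=1.
\end{equation}
For results under intermediate Ricci curvature bounds, see Ma and Wu \cite{MW} and Wang \cite{Wang}.

In codimension two a Ricci bound is insufficient for any such inequality, since the Eguchi--Hanson space has $\theta=1/2$ and contains a closed minimal surface. For hypersurfaces, the evidence points the other way. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} proved a sharp Willmore inequality assuming only $\Ric\ge0$, and an $L^2$-Michael--Simon inequality under the Ricci condition has just been announced by Deng \cite{Deng}. It is thus natural to ask whether the \emph{sharp} Michael--Simon-type inequalities hold for hypersurfaces under $\Ric\ge0$. Neither the ABP method nor optimal transport decides this. Both follow geodesics that leave $\Sigma$ obliquely, and the Ricci tensor does not give the required bound on the Jacobian along these.

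The purpose of this paper is to show that the answer depends on the dimension. Throughout, a hypersurface is smooth, embedded and without boundary; it need not be complete, connected or two-sided. Our first main result gives a positive answer for the $L^2$-inequality in four-manifolds.

\begin{theorem}\label{thm-sharp}
Let $(M^4,g)$ be complete with $\Ric\ge0$ and asymptotic volume ratio $\theta>0$, and let $\Sigma\subset M$ be a hypersurface. Then for every $f\in C_0^\infty(\Sigma)$ we have
\begin{equation}\label{sharp}
\int_\Sigma\Big(|\nS f|^2+\frac1{12}|H|^2f^2\Big)\ge S_3\,\theta^{\frac23}\Big(\int_\Sigma f^6\Big)^{\frac13}.
\end{equation}
For each value of $\theta\in(0,1]$, both constants $S_3\theta^{2/3}$ and $\frac1{12}$ are optimal.
\end{theorem}

When $M=\R^4$, this is the inequality of Case and Mengesha \cite{CM}. Their proof uses the conformal group of the sphere, which has no counterpart on $M$.

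Constant functions already give new information.

\begin{corollary}\label{cor-Willmore}
Under the assumptions of Theorem \ref{thm-sharp}, every closed hypersurface $\Sigma\subset M$ satisfies
\begin{equation}\label{Willmore}
\int_\Sigma\Big|\frac H3\Big|^2\ge(\theta\sigma_3)^{\frac23}|\Sigma|^{\frac13}.
\end{equation}
Equality holds if and only if $\Sigma$ is connected, bounds a bounded domain $\Omega$, and $M\setminus\Omega$ is isometric to $\big([r_0,\infty)\times\Sigma,\ dr^2+(r/r_0)^2g_\Sigma\big)$ for some $r_0>0$.
\end{corollary}

By H\"older's inequality, \eqref{Willmore} implies $\int_\Sigma|H/3|^3\ge\theta\sigma_3$, which is the main inequality of \cite{AFM} in dimension four. A second consequence is a sharp member of the Gagliardo--Nirenberg family of Del Pino and Dolbeault \cite{DPD}.

\begin{corollary}\label{cor-GN}
Let $(M^3,g)$ be complete with $\Ric\ge0$ and $\theta>0$, and let $\Sigma\subset M$ be a surface. Then for every $f\in C_0^\infty(\Sigma)$ one has
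\begin{equation}\label{GN}
\int_\Sigma f^{10}\le\frac3{(\pi\theta)^2}\left(\int_\Sigma\Big(|\nS f|^2+\frac1{18}|H|^2f^2\Big)\right)^2\int_\Sigma f^6,
\end{equation}
and the constant $3/(\pi\theta)^2$ is optimal for each $\theta\in(0,1]$.
\end{corollary}

Theorem \ref{thm-sharp} is the first case of an inequality valid for all $n\ge3$. In view of \cite{Deng}, its point is the value of the constants rather than their existence.

\begin{theorem}\label{thm-general}
Let $n\ge3$, let $(M^{n+1},g)$ be complete with $\Ric\ge0$ and $\theta>0$, and let $\Sigma\subset M$ be a hypersurface. Then for every $f\in C_0^\infty(\Sigma)$ we have
\begin{equation}\label{general}
\int_\Sigma\Big(|\nS f|^2+\frac{3n-5}{12(n+1)}|H|^2f^2\Big)\ge\kappa_nS_n\,\theta^{\frac2n}\Big(\int_\Sigma|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n},
\end{equation}
where
$$\kappa_n=\frac{3n-5}{4(n-2)}\Big(\frac{n+1}4\Big)^{\frac1n}>\frac34.$$
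\end{theorem}

One might expect the factor $\kappa_n$ to be removable. Our second main result shows that in high dimensions it is not, and that \eqref{iso} and \eqref{lsi} break down as well. Even replacing $\theta$ by a fixed power of it does not repair them.

\begin{theorem}\label{thm-counter}
For every $\gamma\ge1$ there exists $n_0$ with the following property. For every $n\ge n_0$ there is a complete metric $g$ on $\R^{n+1}$ with $\Ric>0$ and $\theta\in(0,1)$, such that $\Sigma=\R^n\times\{0\}$ is totally geodesic, and the following hold even if $\theta$ is replaced by $\theta^\gamma$:
\begin{itemize}
\item[(i)] the isoperimetric inequality \eqref{iso} fails for some ball $D\subset\Sigma$;
\item[(ii)] the Sobolev inequality \eqref{sob} fails for some $f\in C_0^\infty(\Sigma)$;
\item[(iii)] the logarithmic-Sobolev inequality \eqref{lsi} fails for some $f\in C_0^\infty(\Sigma)$.
\end{itemize}
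The metric can be chosen arbitrarily close to the Euclidean one.
\end{theorem}

Let us say what is left undecided. We do not determine the first dimension in which each inequality fails, and we do not know whether \eqref{iso} holds under $\Ric\ge0$ with a smaller constant.

The positive results are proved by potential theory. We spread a charge on $\Sigma$ and consider its potential $U$ on $M$. Away from $\Sigma$, the function $|\nabla U|^2U^{-\frac{n+1}{n-1}}$ is subharmonic; this fact underlies the monotonicity formulas of Colding \cite{Colding} and of \cite{AFM}. Its flux at infinity detects $\theta$. Its flux out of $\Sigma$ is a boundary term of Reilly type, whose second fundamental form part has opposite signs on the two sides, a feature used by Choi and Wang \cite{CW}. Adding the two sides leaves only $H$, and a nonlinear choice of the charge turns the flux into the energy of $f$. The counterexamples come from the observation that, for certain perturbations of $\R^{n+1}$ with $n$ large, the condition $\Ric\ge0$ reduces to a viscous Hamilton--Jacobi inequality in one space variable. The heat kernel then provides a solution with a high peak along $\Sigma$ that is invisible at infinity.

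The paper is organized as follows. Section \ref{sec-2} contains the potential-theoretic tools. In Section \ref{sec-3} we prove Theorem \ref{thm-sharp} and its corollaries, and in Section \ref{sec-4} we prove Theorem \ref{thm-general}. The counterexamples are constructed in Section \ref{sec-5}. The Appendix contains a technical lemma that turns solutions of the linearized Ricci inequality into actual metrics.

\section{Potentials of charges on hypersurfaces}\label{sec-2}

In this section $n\ge3$, $(M^{n+1},g)$ is complete with $\Ric\ge0$ and $\theta>0$, and $\Sigma\subset M$ is a hypersurface. We write $\beta=\frac{n+1}2$, and $d$ denotes the distance from a fixed point $o$. Given a local unit normal $\nu$, we put $II=\nabla\nu$ and $H=\operatorname{tr}II$, so that along $\Sigma$
\begin{equation}\label{split}
\Delta v=\Delta^\Sigma v+H\partial_\nu v+D^2v(\nu,\nu).
\end{equation}

We use two known facts. By Cheng and Yau \cite{CY}, a function $U$ that is positive and harmonic outside a compact set satisfies $|\nabla U|\le CU/d$ for large $d$. By Colding and Minicozzi \cite{CoMi} and Li, Tam and Wang \cite{LTW}, the minimal positive Green function of $-\Delta$ satisfies
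\begin{equation}\label{Green}
\lim_{d(x)\to\infty}d(x)^{n-1}G(x,y)=\frac1{(n-1)\theta\sigma_n}.
\end{equation}
The limit is uniform for $y$ in compact sets, by the gradient estimate in $y$.

Let $\varrho\in C_0^\infty(\Sigma)$ be nonnegative and not identically zero. We set
\begin{equation}\label{potential}
U(x)=(n-1)\int_\Sigma G(x,\cdot)\varrho,\qquad v=U^{-\frac2{n-1}}.
\end{equation}
The single-layer potential $U$ is positive and continuous, harmonic outside $\supp\varrho$, and smooth up to each side of $\Sigma$. Its normal derivative jumps by $-(n-1)\varrho$ across $\Sigma$; see e.g.\ McLean \cite{McLean}. Therefore
\begin{equation}\label{eq-v}
\Delta v=\beta P\quad\text{outside }\supp\varrho,\qquad\text{where } P=\frac{|\nabla v|^2}v,
\end{equation}
and the one-sided normal derivatives of $v$ have the form
\begin{equation}\label{ab}
\partial_\nu v^\pm=b\pm a,\qquad a=\varrho\,v^\beta.
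\end{equation}
The sign $+$ refers to the side into which $\nu$ points. The quantities $b^2$ and $Hb$ do not depend on the choice of $\nu$.

\begin{proposition}\label{prop-flux}
With the above notation,
\begin{multline}\label{flux}
\int_\Sigma\Big(4\langle\nS\varrho,\nS v\rangle+\frac{\beta\varrho}v\big(3|\nS v|^2+3b^2+a^2\big)-4Hb\varrho\Big)\\
+2(n-1)(\theta\sigma_n)^{\frac2{n-1}}\Big(\int_\Sigma\varrho\Big)^{\frac{n-3}{n-1}}\le0.
\end{multline}
If equality holds, then $P$ is locally constant outside $\supp\varrho$.
\end{proposition}

{\it Proof.} Let $\mathcal I$ denote the first integral in \eqref{flux}, and let $Q=v^{-\beta}|\nabla v|^2=UP$. The proof has three steps.

{\it Step 1: $Q$ is subharmonic outside $\supp\varrho$.} We have $\nabla Q=2Y$, where
$$Y=v^{-\beta}\Big(D^2v\,\nabla v-\frac\beta2P\,\nabla v\Big).$$
By Bochner's formula and \eqref{eq-v},
\begin{align*}
\operatorname{div}(D^2v\,\nabla v)&=|D^2v|^2+\Ric(\nabla v,\nabla v)+\beta\langle\nabla P,\nabla v\rangle,\\
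\operatorname{div}(P\nabla v)&=\langle\nabla P,\nabla v\rangle+\beta P^2.
\end{align*}
Moreover,
\begin{equation}\label{gradP}
2D^2v\,\nabla v=v\nabla P+P\nabla v.
\end{equation}
In $\operatorname{div}Y$ the terms containing $\nabla P$ cancel, and we are left with
\begin{align}\label{divY}
v^\beta\operatorname{div}Y&=|D^2v|^2-\frac\beta2P^2+\Ric(\nabla v,\nabla v)\nonumber\\
&=\Big|D^2v-\frac P2g\Big|^2+\Ric(\nabla v,\nabla v)\ge0.
\end{align}

{\it Step 2: the jump across $\Sigma$.} On either side of $\Sigma$, with $v_\nu=\partial_\nu v^\pm$, relations \eqref{split} and \eqref{eq-v} give
$$v^\beta\langle Y,\nu\rangle=\langle\nS v,\nS v_\nu\rangle-II(\nS v,\nS v)-v_\nu\Delta^\Sigma v-Hv_\nu^2+\frac{\beta v_\nu}{2v}\big(|\nS v|^2+v_\nu^2\big).$$
The term involving $II$ is the same on both sides. Subtracting and using \eqref{ab}, we obtain
$$\langle Y^+-Y^-,\nu\rangle=2v^{-\beta}\langle\nS v,\nS a\rangle-2\varrho\Delta^\Sigma v-4Hb\varrho+\frac{\beta\varrho}v\big(|\nS v|^2+a^2+3b^2\big).$$
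Since $v^{-\beta}\nS a=\nS\varrho+\beta\varrho v^{-1}\nS v$, an integration by parts yields
\begin{equation}\label{jump}
\int_\Sigma\langle Y^+-Y^-,\nu\rangle=\mathcal I.
\end{equation}

{\it Step 3: the flux at infinity.} Let $\chi\in C_0^\infty(M)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\supp\varrho$. The function $(1-\chi)Q$ is smooth, and by Step 1,
$$-\Delta\big((1-\chi)Q\big)\le\zeta:=2\langle\nabla\chi,\nabla Q\rangle+Q\Delta\chi\in C_0^\infty(M).$$
The divergence theorem and \eqref{jump} show that
\begin{equation}\label{zeta}
\int_M\zeta=2\int_M\langle\nabla\chi,Y\rangle=-2\mathcal I-2\int_{M\setminus\supp\varrho}\chi\operatorname{div}Y\le-2\mathcal I.
\end{equation}
Let $c=(\theta\sigma_n)^{-1}\int_\Sigma\varrho$. By \eqref{Green}, as $d\to\infty$ we have
$$U\sim c\,d^{1-n},\qquad\sqrt v\sim c^{-\frac1{n-1}}d.$$
By the gradient estimate $P$ is bounded, and so $Q\to0$ at infinity. The maximum principle gives $(1-\chi)Q(x)\le\int_MG(x,\cdot)\zeta$. We divide by $U$ and use \eqref{Green} and \eqref{zeta} to get
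$$\limsup_{d\to\infty}P\le\frac{-2\mathcal I}{(n-1)\int_\Sigma\varrho}.$$
On the other hand, $P=4|\nabla\sqrt v|^2$, so the growth of $\sqrt v$ along a ray forces $\limsup_{d\to\infty}P\ge4c^{-\frac2{n-1}}$. These two bounds give \eqref{flux}.

If equality holds in \eqref{flux}, then it holds in \eqref{zeta} for every $\chi$. By \eqref{divY} we get $D^2v=\frac P2g$, and then $\nabla P=0$ by \eqref{gradP}. \hfill$\square$

\medskip
We now adapt the charge to a given function.

\begin{lemma}\label{lem-charge}
Let $f\in C_0^\infty(\Sigma)$, $f\not\equiv0$. After multiplying $f$ by a suitable positive constant, there is a nonnegative $\varrho\in C_0^\infty(\Sigma)$, $\varrho\not\equiv0$, such that the function $v$ from \eqref{potential} satisfies $\varrho=f^2/v$ on $\Sigma$.
\end{lemma}

{\it Proof.} Let $q=\frac{n+1}{n-1}\in(1,2]$, and let $\mathcal D$ be the completion of $C_0^\infty(M)$ in the norm $\|\nabla\cdot\|_{L^2}$. By the Sobolev inequality on $M$, the space $\mathcal D$ embeds into $W^{1,2}_{\rm loc}(M)$, so the trace operator $\mathcal D\to L^2(\supp f)$ is compact. Hence $\int_\Sigma f^2|U|^q$ attains its maximum over the unit ball of $\mathcal D$ at some $U\ge0$. For some $\lambda>0$,
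$$\int_M\langle\nabla U,\nabla\varphi\rangle=\lambda\int_\Sigma f^2U^{q-1}\varphi,\qquad\forall\varphi\in\mathcal D.$$
Rescaling $f$, we may assume that $\lambda=n-1$. Then $U$ is the potential \eqref{potential} of $\varrho=f^2U^{q-1}=f^2/v$.

It remains to see that $\varrho$ is smooth. We have $U^{q-1}\le1+U$, and $G$ has a singularity of order $n-1$ on the $n$-dimensional manifold $\Sigma$. Finitely many applications of Young's inequality for integral operators therefore show that $U$ is bounded. Thus $U$ is continuous and positive. Finally, if $\varrho\in H^{k+\frac12}(\Sigma)$, then $U$ is locally of class $H^{k+2}$ up to each side of $\Sigma$, by the regularity theory for transmission problems \cite[Chapter 4]{McLean}. Hence $\varrho\in H^{k+\frac32}(\Sigma)$, and we conclude by induction starting at $k=0$. \hfill$\square$

\begin{proposition}\label{prop-basic}
Let $f$ and $v$ be as in Lemma \ref{lem-charge}. Then
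\begin{multline}\label{basic}
\frac{32}{3n-5}\int_\Sigma\Big(|\nS f|^2+\frac{3n-5}{12(n+1)}|H|^2f^2\Big)\\
\ge\frac{n+1}2\int_\Sigma f^6v^{n-3}+2(n-1)(\theta\sigma_n)^{\frac2{n-1}}\Big(\int_\Sigma\frac{f^2}v\Big)^{\frac{n-3}{n-1}}.
\end{multline}
If equality holds, then equality holds in \eqref{flux}, and on $\{f\ne0\}$ one has
\begin{equation}\label{eq-case}
(3\beta-4)\frac{\nS v}v=-4\frac{\nS f}f,\qquad3\beta\frac bv=2H.
\end{equation}
\end{proposition}

{\it Proof.} Put $\xi=\nS v/v$ and $\eta=b/v$. For $\varrho=f^2/v$ we have $a=f^2v^{\beta-1}$, and the integrand in \eqref{flux} equals
$$\Big(8f\langle\nS f,\xi\rangle+(3\beta-4)f^2|\xi|^2\Big)+f^2\Big(3\beta\eta^2-4H\eta\Big)+\beta f^6v^{n-3}.$$
Completing the two squares, we see that this is at least
$$-\frac{16}{3\beta-4}|\nS f|^2-\frac4{3\beta}|H|^2f^2+\beta f^6v^{n-3},$$
and that equality at a point of $\{f\ne0\}$ means \eqref{eq-case}. It remains to apply Proposition \ref{prop-flux}. \hfill$\square$

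\section{Proof of Theorem \ref{thm-sharp} and Corollaries \ref{cor-Willmore} \& \ref{cor-GN}: the case $n=3$}\label{sec-3}

\subsection{Proof of inequality \eqref{sharp} and its sharpness}
By homogeneity, we may normalize $f\not\equiv0$ as in Lemma \ref{lem-charge}. For $n=3$ the function $v$ disappears from \eqref{basic}, and the arithmetic-geometric mean inequality gives
\begin{align*}
8\int_\Sigma\Big(|\nS f|^2+\frac1{12}|H|^2f^2\Big)&\ge2\int_\Sigma f^6+2\theta\sigma_3+2\theta\sigma_3\\
&\ge6(\theta\sigma_3)^{\frac23}\Big(\int_\Sigma f^6\Big)^{\frac13}.
\end{align*}
Since $S_3=\frac34\sigma_3^{2/3}$, this is \eqref{sharp}.

To prove sharpness, let $C^k_\theta$ be $\R^k$ with a smooth metric $dr^2+\phi(r)^2g_{\mathbb S^{k-1}}$, where $\phi$ is concave and $\phi'=\theta^{1/(k-1)}$ for large $r$. Both $C_\theta^k$ and $C^k_\theta\times\R$ have $\Ric\ge0$ and asymptotic volume ratio $\theta$. On the totally geodesic hypersurface $C_\theta^3\times\{0\}$ of $C_\theta^3\times\R$, take $f=f_0(r/R)$ with $f_0$ compactly supported. As $R\to\infty$, the integrals in \eqref{sharp} are asymptotic to $\theta$ times the Euclidean ones. Since $S_3$ is the best Euclidean constant for radial functions, $S_3\theta^{2/3}$ cannot be increased. Next, $f=1$ gives equality in \eqref{sharp} on a large sphere $\{r=R\}\subset C_\theta^4$, so $\frac1{12}$ cannot be decreased. \hfill$\square$

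\subsection{Consequences and characterization of equality}\mbox{}

\smallskip
{\it Proof of Corollary \ref{cor-Willmore}.} Inequality \eqref{Willmore} is \eqref{sharp} for $f=1$. For a truncated cone one has $H=3/r_0$ and $|\Sigma|=\theta\sigma_3r_0^3$, so equality holds.

Conversely, assume that equality holds. Applying \eqref{Willmore} to each component and using the strict subadditivity of $t\mapsto t^{1/3}$, we find that $\Sigma$ is connected. Equality holds in \eqref{basic} for a positive constant $f$. By \eqref{eq-case}, the functions $v$ and $a=f^2v$ are positive constants on $\Sigma$, and $H=3b/v$. By Proposition \ref{prop-flux}, $P$ is locally constant on $M\setminus\Sigma$.

If $M\setminus\Sigma$ were connected, then $(b+a)^2=(b-a)^2$, so $b=0$ and $H=0$, contradicting \eqref{Willmore}. Thus $\Sigma$ separates $M$. As $\theta>0$, the splitting theorem implies that $M$ has one end, so $\Sigma$ bounds a bounded domain $\Omega$. By the maximum principle $U$ is constant in $\Omega$. Hence $b=a$ for the outer normal, and $H$ is constant. Equality in \eqref{Willmore} now reads $\int_{\partial\Omega}|H/3|^3=\theta\sigma_3$. By \cite[Theorem 1.1]{AFM}, this happens only if $M\setminus\Omega$ is a truncated cone. \hfill$\square$

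\medskip
{\it Proof of Corollary \ref{cor-GN}.} We use the dimension reduction described by Bakry, Gentil and Ledoux \cite[Section 6.10]{BGL}, which was applied to submanifolds in \cite{XZ}. Consider the hypersurface $\Sigma\times\R\subset M\times\R$ and the function
$$\Phi(x,t)=f(x)^2\big(1+t^2f(x)^4\big)^{-\frac12}.$$
It is smooth and belongs to $W^{1,2}(\Sigma\times\R)$, so \eqref{sharp} applies to it after a cut-off in $t$. Integration in $t$ gives
\begin{gather*}
\int_\R|\nS\Phi|^2dt=\frac{3\pi}2|\nS f|^2\quad\text{a.e.},\qquad\int_\R\Phi_t^2\,dt=\frac\pi8f^6,\\
\int_\R\Phi^2dt=\pi f^2,\qquad\int_\R\Phi^6dt=\frac{3\pi}8f^{10}.
\end{gather*}
With $E=\int_\Sigma\big(|\nS f|^2+\frac1{18}|H|^2f^2\big)$ and $\sigma_3=2\pi^2$, we obtain
$$12E+\int_\Sigma f^6\ge6(\pi\theta)^{\frac23}\Big(\frac32\int_\Sigma f^{10}\Big)^{\frac13}.$$
We replace $f$ by $cf$, divide by $c^{10/3}$ and minimize over $c>0$. The left hand side becomes $3(6E)^{2/3}(\int_\Sigma f^6)^{1/3}$, and \eqref{GN} follows. On $\R^2$ equality holds for $f=(1+|x|^2)^{-1/4}$. Sharpness for each $\theta$ follows as above by considering $C^2_\theta\times\R$. \hfill$\square$

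\section{Proof of Theorem \ref{thm-general}: the case $n\ge3$}\label{sec-4}

Let $f$ and $v$ be as in Lemma \ref{lem-charge}, and put
$$I_1=\int_\Sigma f^6v^{n-3},\qquad I_2=\int_\Sigma\frac{f^2}v.$$
H\"older's inequality eliminates $v$:
$$\int_\Sigma|f|^{\frac{2n}{n-2}}\le I_1^{\frac1{n-2}}I_2^{\frac{n-3}{n-2}}.$$
We view the right hand side of \eqref{basic} as a sum of $n$ terms, $n-1$ of which are equal. By the arithmetic-geometric mean inequality it is at least
$$2n\Big(\frac{n+1}4\Big)^{\frac1n}(\theta\sigma_n)^{\frac2n}\big(I_1I_2^{n-3}\big)^{\frac1n}\ge2n\Big(\frac{n+1}4\Big)^{\frac1n}(\theta\sigma_n)^{\frac2n}\Big(\int_\Sigma|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}.$$
Multiplying by $\frac{3n-5}{32}$, we obtain \eqref{general}. \hfill$\square$

\begin{remark}\rm
If $\int_\Sigma f^2=1$, then Jensen's inequality and \eqref{general} give
$$\int_\Sigma f^2\log f^2\le\frac n2\log\left(\frac1{\kappa_nS_n\theta^{2/n}}\int_\Sigma\Big(|\nS f|^2+\frac14|H|^2f^2\Big)\right).$$
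This is the counterpart under $\Ric\ge0$ of the main inequality of \cite{BK}. As $n\to\infty$, the constant $(\kappa_nS_n)^{-1}$ is asymptotic to $\frac43\cdot\frac2{\pi en}$. By Theorem \ref{thm-counter}, it cannot be replaced by $\frac2{\pi en}$ for large $n$.
\end{remark}

\section{Proof of Theorem \ref{thm-counter}: counterexamples}\label{sec-5}

We write points of $\R^{n+1}$ as $(x,s)\in\R^n\times\R$, and put $\rho=|x|$ and $r=(\rho^2+s^2)^{1/2}$. Let $g_0$ be the Euclidean metric. For a symmetric $2$-tensor $h$, let
$$\Ric'(h)=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Ric(g_0+\varepsilon h).$$
We first construct a counterexample at the linearized level.

\subsection{A supersolution with a high peak}

\begin{lemma}\label{lem-peak}
There is an absolute constant $\Lambda\ge2$ such that for every $L>0$ there exists a nonnegative function $B\in C_0^\infty\big((\frac12,3)\times\R\big)$ of the variables $(t,y)$, even in $y$, with
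$$B(1,0)\ge L\qquad\text{and}\qquad B_t-B_{yy}-B_y^2\ge-\Lambda.$$
\end{lemma}

{\it Proof.} Let $\Gamma(t,y)=(4\pi t)^{-1/2}e^{-y^2/4t}$ and $0<\delta<\frac18$. Let $\eta$ be smooth and nondecreasing, with $\eta(t)=0$ for $t\le1-\delta$ and $\eta(t)=1$ for $t\ge1$. Put
$$u(t,y)=\log\big(1+\eta(t)\Gamma(t-1+2\delta,y)\big),$$
where $u=0$ for $t\le1-\delta$. Since $e^u$ is a supersolution of the heat equation, we have $u_t-u_{yy}-u_y^2\ge0$.

Fix $\chi\in C_0^\infty\big((\frac12,3)\times\R\big)$, even in $y$, with $0\le\chi\le1$ and $\chi=1$ on $[\frac34,2]\times[-1,1]$. For $B=\chi u$ one has
\begin{align*}
B_t-B_{yy}-B_y^2={}&\chi(u_t-u_{yy}-u_y^2)+\chi(1-\chi)u_y^2\\
&+(\chi_t-\chi_{yy})u-2\chi_y(1+\chi u)u_y-\chi_y^2u^2.
\end{align*}
The first line is nonnegative. The second one vanishes unless $|y|\ge1$ or $t\ge2$, and there $u$ and $u_y$ are bounded independently of $\delta$. Finally, $B(1,0)=\log\big(1+(8\pi\delta)^{-1/2}\big)\to\infty$ as $\delta\to0$. \hfill$\square$

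\subsection{The linearized metric}\label{sec-linear}
Fix a smooth function $p:[0,\infty)\to[0,\infty)$ such that $p=0$ on $[0,\frac14]$, $p=2$ on $[\frac12,3]$, and $t^{3/2}p(t)$ is nondecreasing and is constant for $t\ge4$. In particular,
\begin{equation}\label{p}
2tp'\ge-3p\qquad\text{and}\qquad F_\infty:=\Lambda\int_0^\infty p<\infty.
\end{equation}
Let $B$ be given by Lemma \ref{lem-peak} for $L=\gamma F_\infty+1$, and define
$$F(t,y)=\Lambda\int_0^tp+B(t,y).$$
This function is bounded, nonnegative and independent of $n$, and
\begin{equation}\label{peak}
F(1,0)>\gamma F_\infty.
\end{equation}
For $n\ge3$ we use the variables
$$t=\frac{\rho^2}2,\qquad y=\sqrt{n-1}\,s,$$
and we set
\begin{equation}\label{h}
h=2w\,d\rho^2+2l\,ds^2-\frac{2F_\infty}{n-1}|dx|^2,\qquad w=\frac{F(t,y)}{n-1},\quad l=\int_t^\infty p.
\end{equation}
Near the axis $\rho=0$ we have $w=0$ and $l$ is constant, so $h$ is smooth. It is also bounded and invariant under $s\mapsto-s$.

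\begin{lemma}\label{lem-Ric}
If $n$ is large enough, then $\Ric'(h)\ge0$.
\end{lemma}

{\it Proof.} The last term of $h$ has constant coefficients and does not contribute. The remaining terms are the linearization of the warped product $\bar g+\rho^2g_{\mathbb S^{n-1}}$, where $\bar g=e^{2\varepsilon w}d\rho^2+e^{2\varepsilon l}ds^2$. Its Ricci tensor is block diagonal. On the base it equals $\bar K\bar g-(n-1)\rho^{-1}\bar D^2\rho$, where $\bar K$ is the Gauss curvature of $\bar g$. On the fibre it has the eigenvalue $-\rho^{-1}\bar\Delta\rho+(n-2)\rho^{-2}(1-|\bar\nabla\rho|^2)$. To first order in $\varepsilon$,
$$\bar K=-\varepsilon(w_{ss}+l_{\rho\rho}),\qquad\bar D^2\rho=\varepsilon\begin{pmatrix}-w_\rho&-w_s\\-w_s&l_\rho\end{pmatrix},\qquad|\bar\nabla\rho|^2=1-2\varepsilon w.$$
Consequently, the components of $\Ric'(h)$ are
\begin{align*}
R_{\rho\rho}&=F_t-F_{yy}+p+2tp',&R_{\rho s}&=\frac{\sqrt{n-1}}\rho F_y,\\
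R_{ss}&=np+2tp'-F_{yy},&R_{\rm fibre}&=p+\frac{F_t}{n-1}+\frac{n-2}{n-1}\,\frac Ft.
\end{align*}

Outside $\supp B$ we have $F_y=0$ and $F_t=\Lambda p$. By \eqref{p}, $R_{\rho\rho}\ge(\Lambda-2)p\ge0$ and $R_{ss}\ge(n-3)p\ge0$, while $R_{\rho s}=0$ and $R_{\rm fibre}\ge0$.

On $\supp B$ we have $p=2$, $p'=0$ and $\rho\ge1$. Assume that $n-1\ge\sup(|B_t|+|B_{yy}|)$. Then $R_{\rm fibre}\ge0$, and by Lemma \ref{lem-peak},
$$R_{\rho\rho}\ge B_y^2,\qquad R_{ss}\ge n-1,\qquad R_{\rho s}^2\le(n-1)B_y^2.$$
Thus the $2\times2$ block is nonnegative definite as well. \hfill$\square$

\subsection{First variation of the three quotients}
For a metric on $\Sigma=\R^n\times\{0\}$ uniformly equivalent to the Euclidean one, let
\begin{gather*}
\mathcal J_1=\frac{|\partial D|^n}{n^n\omega_n|D|^{n-1}},\qquad
\mathcal J_2=\Big(\frac1{S_n}\int_\Sigma|\nS f_2|^2\Big)^{\frac n2}\Big(\int_\Sigma f_2^{\frac{2n}{n-2}}\Big)^{-\frac{n-2}2},\\
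\mathcal J_3=\Big(\frac2{\pi en}\int_\Sigma|\nS f_3|^2\Big)^{\frac n2}\exp\Big(-\int_\Sigma f_3^2\log f_3^2\Big).
\end{gather*}
Here
$$D=\{t\le1\},\qquad f_2=(1+t)^{-\frac{n-2}2},\qquad f_3^2=e^{-\frac{nt}2}\Big/\int_\Sigma e^{-\frac{nt}2}.$$
These are Euclidean extremals, so $\mathcal J_i=1$ for the flat metric. We need a metric with $\mathcal J_i<\theta^\gamma$ for $i=1,2,3$.

Let $\mathcal J_i'(h)$ be the derivative at $\varepsilon=0$ of $\mathcal J_i$ for the metric induced by $g_0+\varepsilon h$.

\begin{lemma}\label{lem-var}
For $i=1,2,3$ we have $\mathcal J'_i(h)\to-F(1,0)$ as $n\to\infty$.
\end{lemma}

{\it Proof.} The quotients are invariant under scaling of the metric, so only the term $2w\,d\rho^2$ contributes. To first order, it multiplies the volume element by $1+\varepsilon w$ and the squared gradient of a radial function by $1-2\varepsilon w$. It does not change $|\partial D|$. Below, $\langle w\rangle_\psi$ is the mean of $w(\cdot,0)$ with respect to the measure $\psi\,dx$ on $\R^n$, and $f_2,f_3$ refer to the flat metric. We obtain
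\begin{gather*}
\mathcal J_1'(h)=-(n-1)\langle w\rangle_{\mathbf 1_D},\\
\mathcal J_2'(h)=-\frac n2\langle w\rangle_{|\nabla f_2|^2}-\frac{n-2}2\langle w\rangle_{f_2^{2n/(n-2)}}.
\end{gather*}
Since $\langle t\rangle_{f_3^2}=1$, the logarithmic derivative of $\int_\Sigma|\nS f_3|^2$ is $-\langle(t+1)w\rangle_{f_3^2}$, and the derivative of $\int_\Sigma f_3^2\log f_3^2$ is $-\langle(\frac n2(t-1)+1)w\rangle_{f_3^2}$. Therefore
$$\mathcal J_3'(h)=-(n-1)\langle w\rangle_{f_3^2}.$$
In each case $-\mathcal J_i'(h)$ is thus an average of $F(t,0)$. In the variable $t$, the four weights are proportional to
$$t^{\frac n2-1}\mathbf 1_{(0,1)},\qquad\frac{t^{\frac n2}}{(1+t)^n},\qquad\frac{t^{\frac n2-1}}{(1+t)^n},\qquad t^{\frac n2-1}e^{-\frac{nt}2}.$$
By Laplace's method, each of them concentrates at $t=1$ as $n\to\infty$. Since $F$ is bounded, continuous and independent of $n$, the claim follows. \hfill$\square$

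\subsection{Conclusion}
By \eqref{peak} and Lemmas \ref{lem-Ric} and \ref{lem-var}, there is $n_0$ such that for every $n\ge n_0$,
$$\Ric'(h)\ge0\qquad\text{and}\qquad\mathcal J_i'(h)<-\gamma F_\infty,\quad i=1,2,3.$$
Fix such an $n$, and let $h_j$ and $\tau_j$ be given by Lemma \ref{lem-realize} in the Appendix. The quantity $\mathcal J_i'(h_j)$ is obtained by integrating $h_j$ against fixed integrable tensors on $\Sigma$ and $\partial D$. By dominated convergence it tends to $\mathcal J_i'(h)$. Thus we may fix $j$ such that
$$\mathcal J_i'(h_j)<-\gamma(F_\infty+n\tau_j),\qquad i=1,2,3.$$
For small $\varepsilon>0$, the metric $g=g_0+\varepsilon h_j$ is complete, has $\Ric>0$ and $\theta\in(0,1)$, and by \eqref{theta},
$$\mathcal J_i=1+\varepsilon\mathcal J_i'(h_j)+O(\varepsilon^2)<\theta^\gamma,\qquad i=1,2,3.$$
The hyperplane $\Sigma$ is the fixed point set of the isometry $s\mapsto-s$, so it is totally geodesic. Since $g$ is uniformly equivalent to $g_0$, the strict inequalities persist when $f_2$ and $f_3$ are cut off far from the origin and $f_3$ is renormalized. This proves (i)--(iii). \hfill$\square$

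\appendix
\section{From linearized to actual metrics}

The tensor $\Ric'(h)$ is only semidefinite, so the terms of order $\varepsilon^2$ could spoil its sign. The next lemma removes this difficulty.

\begin{lemma}\label{lem-realize}
Let $h$ be the tensor \eqref{h}, and assume that $\Ric'(h)\ge0$. There are positive numbers $\tau_j\to0$ and smooth, uniformly bounded symmetric $2$-tensors $h_j$, invariant under $s\mapsto-s$ and converging pointwise to $h$, with the following property. For each $j$ and all sufficiently small $\varepsilon>0$, the metric $g_0+\varepsilon h_j$ is complete, has $\Ric>0$, and has asymptotic volume ratio
\begin{equation}\label{theta}
\theta=1-\varepsilon(F_\infty+n\tau_j)+O(\varepsilon^2).
\end{equation}
\end{lemma}

{\it Proof.} We call a symmetric $2$-tensor \emph{conical} if its Cartesian components are homogeneous of degree zero and it annihilates $\partial_r$. The tensor
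$$h^\infty=-\frac{2F_\infty}{n-1}\big(|dx|^2-d\rho^2\big)$$
is conical, though singular on the axis, and $\operatorname{tr}h^\infty=-2F_\infty$. Outside a compact set, the components of
$$h-h^\infty=2\Big(w-\frac{F_\infty}{n-1}\Big)d\rho^2+2l\,ds^2$$
do not depend on $s$. For large $\rho$ they are homogeneous of degree $-1$, since $p$ is then a multiple of $t^{-3/2}$. Hence, for every $k\ge0$,
\begin{equation}\label{decay}
|(r\partial_r)^k(h-h^\infty)|\le C_k\rho^{-1}.
\end{equation}

{\it Step 1: smoothing the cone at infinity.} Let $\pi_j$ be smooth probability densities on $SO(n+1)$, invariant under conjugation by the reflection $s\mapsto-s$, whose supports shrink to the identity. Put
$$\bar h_j=\int R^*h\,\pi_j(R)\,dR,\qquad\bar h_j^\infty=\int R^*h^\infty\,\pi_j(R)\,dR.$$
Then $\bar h_j$ is smooth and reflection invariant, $\Ric'(\bar h_j)\ge0$, and $\bar h_j\to h$ boundedly and pointwise. Derivatives of these averages along rotations can be moved onto $\pi_j$. Thus $\bar h_j^\infty$ is conical and smooth away from the origin. Moreover, the mean of $\rho^{-1}$ over the sphere of radius $r$ is $C/r$, so \eqref{decay} yields
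$$|\partial^\alpha(\bar h_j-\bar h_j^\infty)|\le C_{\alpha,j}\,r^{-1-|\alpha|}\qquad\text{for every multi-index }\alpha.$$

{\it Step 2: strict positivity.} Let $k(r)=1-(1+r^2)^{-1/4}$ and $h_*=-2k(r)(g_0-dr^2)$. This smooth tensor is the linearization of $dr^2+(r-\varepsilon rk)^2g_{\mathbb S^n}$. So $\Ric'(h_*)$ has the radial eigenvalue $n(rk)''/r$ and the tangential eigenvalue $(rk)''/r+2(n-1)(rk)'/r^2$. Here
$$\frac{(rk)''}r=\frac{6+r^2}{4(1+r^2)^{9/4}},$$
and $(rk)'$ increases from $0$ to $1$.

Set $\tau_j=1/j$, $h_j=\bar h_j+\tau_jh_*$ and $h_j^\infty=\bar h_j^\infty-2\tau_j(g_0-dr^2)$. From now on $j$ is fixed, and constants may depend on it. We have $\Ric'(h_j)>0$ everywhere. For $r\ge1$ and every vector $\xi$, whose component orthogonal to $\partial_r$ we denote by $\xi^T$,
\begin{equation}\label{pos}
\Ric'(h_j)(\xi,\xi)\ge c\big(r^{-2}|\xi^T|^2+r^{-\frac52}|\xi|^2\big),
\end{equation}
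and
\begin{equation}\label{asy}
|\partial^\alpha(h_j-h_j^\infty)|\le C_\alpha r^{-\frac12-|\alpha|}.
\end{equation}

{\it Step 3: the nonlinear error.} Let $\mathcal E(q)=\Ric(g_0+\varepsilon q)-\varepsilon\Ric'(q)$. By \eqref{asy}, for $r\ge1$ and small $\varepsilon$,
$$|\mathcal E(h_j^\infty)|\le C\varepsilon^2r^{-2},\qquad|\mathcal E(h_j)-\mathcal E(h_j^\infty)|\le C\varepsilon^2r^{-\frac52}.$$
For every small $\varepsilon$, the metric $g_0+\varepsilon h_j^\infty$ is a cone $dr^2+r^2\hat g_\varepsilon$, whose Ricci tensor annihilates $\partial_r$. The same is therefore true of $\mathcal E(h_j^\infty)$, and
$$|\mathcal E(h_j)(\xi,\xi)|\le C\varepsilon^2\big(r^{-2}|\xi^T|^2+r^{-\frac52}|\xi|^2\big).$$
Together with \eqref{pos}, this gives $\Ric(g_0+\varepsilon h_j)>0$ on $\{r\ge1\}$ for small $\varepsilon>0$. On $\{r\le1\}$ the same follows by compactness.

The metric is complete because $h_j$ is bounded. By \eqref{asy}, its distance from the origin is $r(1+o(1))$, and its volume element is asymptotic to that of the cone. Hence
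$$\theta=\frac{{\rm vol}(\mathbb S^n,\hat g_\varepsilon)}{\sigma_n}=1+\frac\varepsilon{2\sigma_n}\int_{\mathbb S^n}\operatorname{tr}h_j^\infty+O(\varepsilon^2).$$
Since $\operatorname{tr}h_j^\infty=-2(F_\infty+n\tau_j)$, this is \eqref{theta}. \hfill$\square$

\end{document}
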